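\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\elplus}{{\ell^{1,\infty}_{++}}}
\newcommand{\talpha}{{S^*\!\alpha}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inverse problem for positive Hankel operators]{A short proof of the G\'erard--Pushnitski theorem on positive Hankel operators}
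\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_\alpha=\{\alpha_{n+m}\}$ and $\Gamma_{S^*\alpha}=\{\alpha_{n+m+1}\}$ be bounded positive Hankel matrices. G\'erard and Pushnitski proved that the spectral shift function of the pair $\Gamma_\alpha^2$, $\Gamma_{S^*\alpha}^2$ puts such sequences $\alpha$ in bijection with the compactly supported measurable functions from $[0,\infty)$ to $[0,1]$, and that this bijection is a homeomorphism. We give a short proof of both statements. The difficult part, surjectivity, follows from one polar decomposition and the inequality $A^2\leq\norm{A}A$ for a positive operator $A$. No finite rank approximation, Heinz inequality, Wold decomposition or cyclicity argument is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Hankel operators}

With a real sequence $\alpha=\{\alpha_n\}_{n=0}^\infty$ one associates the Hankel matrix
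$$
\Gamma_\alpha=\{\alpha_{n+m}\}_{n,m=0}^\infty .
$$
All Hankel matrices in this paper are bounded operators on $\ell^2=\ell^2(\bbZ_+)$. Inner products are linear in the first argument, $e_0,e_1,\dots$ are the coordinate vectors, and $S$ is the shift, $Se_n=e_{n+1}$. The columns of $\Gamma_\alpha$ are
$$
\Gamma_\alpha e_n=(S^*)^n\alpha .
$$
Hence $\alpha\in\ell^2$ and $\Gamma_\talpha=\Gamma_\alpha S=S^*\Gamma_\alpha$. Since $SS^*=I-(\cdot,e_0)e_0$, we get the rank one identity
\begin{equation}
\Gamma_\talpha^2=\Gamma_\alpha^2-(\cdot,\Gamma_\alpha e_0)\Gamma_\alpha e_0 .
\label{a1}
\end{equation}

\subsection{The classes $\elplus$ and $\Xi_+$}

Put $\norm{\alpha}_{1,\infty}=\sup_{n\geq0}(n+1)\abs{\alpha_n}$. Hilbert's inequality says that the matrix $\{(n+m+1)^{-1}\}$ has norm at most $\pi$, and so
\begin{equation}
\norm{\Gamma_\alpha}\leq\pi\norm{\alpha}_{1,\infty}.
\label{a2}
\end{equation}

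\begin{definition}
The class $\elplus$ consists of the real sequences $\alpha$ with $\norm{\alpha}_{1,\infty}<\infty$ which are \emph{doubly positive}:
\begin{equation}
\Gamma_\alpha\geq0,\qquad \Gamma_\talpha\geq0.
\label{a3}
\end{equation}
Its subset given by $\norm{\alpha}_{1,\infty}\leq R$ is denoted by $\elplus(R)$.
\end{definition}

As $\Gamma_{(S^*)^2\alpha}=S^*\Gamma_\alpha S$, double positivity passes from $\alpha$ to $S^*\alpha$, and thus to every $(S^*)^n\alpha$.

\begin{definition}
For $C>0$, the set $\Xi_+(C)$ consists of those $\xi\in L^\infty(\bbR)$ that vanish outside $[0,C]$ and satisfy $0\leq\xi\leq1$. The union of these sets is denoted by $\Xi_+$.
\end{definition}

We give $\elplus(R)$ the topology of coordinatewise convergence and $\Xi_+(C)$ the weak* topology of $L^\infty(\bbR)$. The unions $\elplus$ and $\Xi_+$ carry the inductive limit topologies. This means that a map defined on one of them is continuous exactly when its restriction to each $\elplus(R)$, respectively each $\Xi_+(C)$, is continuous.

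\subsection{Main results}

For $\alpha\in\elplus$, let $\xi_\alpha$ be the spectral shift function of the pair $\Gamma_\alpha^2$, $\Gamma_\talpha^2$; the definition is recalled in the Appendix. G\'erard and Grellier \cite{GGinv,GG} solved the inverse problem for compact Hankel operators in terms of the spectra of $\Gamma_\alpha$ and $\Gamma_\talpha$. For doubly positive sequences, G\'erard and Pushnitski removed the compactness assumption by using $\xi_\alpha$ as the spectral datum. Our purpose is to give a simpler proof of their results \cite[Theorems 1.3 and 1.4]{GP}.

\begin{theorem}\label{thm.main}
The map $\alpha\mapsto\xi_\alpha$ takes $\elplus$ bijectively onto $\Xi_+$.
\end{theorem}

\begin{theorem}\label{thm.main2}
This map and its inverse are continuous.
\end{theorem}

The difficulty lies in surjectivity, which is proved in \cite{GP} in two ways. The first proof rests on the finite rank theorem of \cite{GGinv} and an approximation argument. The second follows Megretskii, Peller and Treil \cite{MPT}. One builds a contraction $V$ from the spectral datum and shows that $(V^*)^n\to0$ strongly. This \emph{asymptotic stability} is obtained from the Heinz inequality, which yields a second contraction, and from a study of that contraction by means of a cyclic vector. Liang and Treil \cite{LT} use the same scheme for compact self-adjoint Hankel operators.

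The closest later work is due to Niemiec \cite[Section 2]{N} and Martin \cite{M}, who describe the injective operators that are unitarily equivalent to a doubly positive Hankel matrix. In their setting $V$ is an isometry, and they analyse the block structure of the given operator in the Wold decomposition of $V$. We also mention that without positivity the spectral map need not be surjective \cite{GPT}, and that a related problem for integral Hankel operators is solved in \cite{PT}.

\subsection{The idea of the proof}

As in \cite{GP}, we replace $\xi_\alpha$ by the spectral measure $\rho_\alpha$ of $\Gamma_\alpha^2$ at the vector $e_0$. This is a probability measure on $[0,\norm{\Gamma_\alpha}^2]$, and since $\Gamma_\alpha\geq0$,
\begin{equation}
(\Gamma_\alpha^k e_0,e_0)=\int\lambda^{k/2}\,d\rho_\alpha(\lambda),\qquad k\in\bbZ_+.
\label{a4}
\end{equation}
Surjectivity then becomes the following question. Given an operator $A\geq0$ and a unit vector $p$, is there $\alpha\in\elplus$ with $(\Gamma_\alpha^ke_0,e_0)=(A^kp,p)$ for all $k$?

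Let $V$ be the partial isometry in the polar decomposition of $(I-(\cdot,p)p)A$. Put $\alpha_n=(AV^np,p)$ and $We_n=V^np$. It is enough to show that $AW-W\Gamma_\alpha=0$. For algebraic reasons, the norms of the columns of this operator form a non-decreasing sequence. They also tend to zero, because
\begin{equation}
\norm{AV^np}^2\leq\norm{A}\,(AV^np,V^np)=\norm{A}\,\alpha_{2n}
\label{a5}
\end{equation}
and $\alpha\in\ell^2$. So all the columns vanish.

This argument is our contribution. It takes the place of the stability lemma of \cite{MPT,GP} and of the Wold analysis of \cite{N,M}. It does not require $A$ to be injective, $p$ to be cyclic, or $V$ to be an isometry.

The other ingredients are known, and we prove them in short forms. Apart from the treatment of the kernel of $A$, the objects $V$, $W$ and $\alpha$ are those of \cite{MPT} and \cite[Section 6.2]{GP}. The modulus of $(I-(\cdot,p)p)A$ is also used in \cite{N}. Lemma~\ref{lma.b1} goes back to Widom \cite{Widom}, and Lemma~\ref{lma.c1} is a form of the exponential Herglotz representation \cite{AD}. The strategies for uniqueness and continuity come from \cite{GP}.

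\section{Doubly positive sequences}\label{sec.b}

\begin{lemma}\label{lma.b1}
If $\Gamma_\alpha$ is bounded and \eqref{a3} holds, then $\norm{\alpha}_{1,\infty}\leq2\norm{\Gamma_\alpha}$. In particular, $\alpha\in\elplus$.
\end{lemma}

\begin{proof}
Testing $\Gamma_{(S^*)^n\alpha}\geq0$ on $e_0-e_1$ gives $\alpha_n-2\alpha_{n+1}+\alpha_{n+2}\geq0$. Thus $\alpha$ is convex and tends to zero, so it is non-increasing and non-negative. With $m=\lfloor n/2\rfloor$ and $x=e_0+\dots+e_m$, we obtain
$$
(m+1)^2\alpha_n\leq(\Gamma_\alpha x,x)\leq(m+1)\norm{\Gamma_\alpha}.
$$
It remains to use $n+1\leq2(m+1)$.
\end{proof}

\section{Direct spectral problem}\label{sec.c}

For a probability measure $\rho$ on $[0,C]$ and $z\notin[0,C]$, put
\begin{equation}
D_\rho(z)=1-\int\frac{\lambda\,d\rho(\lambda)}{\lambda-z}=-z\int\frac{d\rho(\lambda)}{\lambda-z}.
\label{c1}
\end{equation}

\begin{lemma}\label{lma.c1}
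For each $C>0$, the relation
\begin{equation}
D_\rho(z)=\exp\left(-\int\frac{\xi(\lambda)}{\lambda-z}\,d\lambda\right),\qquad z\notin[0,C],
\label{c2}
\end{equation}
defines a bijection between probability measures $\rho$ on $[0,C]$ and functions $\xi\in\Xi_+(C)$.
\end{lemma}

\begin{proof}
Both directions use the Herglotz theorem, stated as Proposition~\ref{prp.H} below.

Let $\rho$ be given. If $\rho=\delta_0$, take $\xi=0$. Otherwise the first expression in \eqref{c1} shows that $\Im D_\rho(z)\cdot\Im z<0$ for non-real $z$, and the second shows that $D_\rho>0$ on $\bbR\setminus[0,C]$. So $F=-\log D_\rho$, with the principal branch, is analytic off $[0,C]$, is real on $\bbR\setminus[0,C]$ and vanishes at infinity. In the upper half-plane $0\leq\Im F\leq\pi$. Proposition~\ref{prp.H} now yields $\xi\in\Xi_+(C)$ satisfying \eqref{c2}.

Let $\xi$ be given. Denote the integral in \eqref{c2} by $G(z)$ and put $F(z)=-z^{-1}e^{-G(z)}$. If $\arg z=\theta\in(0,\pi)$, then
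$$
0\leq\Im G(z)\leq\int_0^\infty\Im\frac1{\lambda-z}\,d\lambda=\pi-\theta,
$$
so the argument $\pi-\theta-\Im G(z)$ of $F(z)$ lies in $[0,\pi]$. Also, $F$ is analytic off $[0,C]$ and real on $\bbR\setminus[0,C]$, and $-zF(z)\to1$ at infinity. Hence $F$ is the Cauchy transform of a probability measure $\rho$ on $[0,C]$, which is \eqref{c2}.

Finally, for $z<0$ the Cauchy transforms of $\rho$ and $\xi$ are real, so \eqref{c2} expresses each through the other. By analyticity and Stieltjes inversion, $\rho$ and $\xi$ determine each other.
\end{proof}

Now let $\alpha\in\elplus$. By \eqref{a1} and the formula $\det(I-(\cdot,g)f)=1-(f,g)$, for non-real $z$ we have
$$
\det\bigl((\Gamma_\talpha^2-z)(\Gamma_\alpha^2-z)^{-1}\bigr)
=1-(\Gamma_\alpha^2(\Gamma_\alpha^2-z)^{-1}e_0,e_0)=D_{\rho_\alpha}(z).
$$
Comparing this with the definition \eqref{A1}, we see that \emph{$\xi_\alpha$ is the function that corresponds to $\rho_\alpha$ in Lemma~\ref{lma.c1}}. In particular, $\xi_\alpha\in\Xi_+(C)$ whenever $\norm{\Gamma_\alpha}^2\leq C$.

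\section{Inverse spectral problem: uniqueness}\label{sec.d}

\begin{theorem}\label{thm.d1}
If $\alpha,\beta\in\elplus$ and $\rho_\alpha=\rho_\beta$, then $\alpha=\beta$.
\end{theorem}

\begin{proof}
By \eqref{a4}, the numbers $m_k=(\Gamma_\alpha^ke_0,e_0)$ are the same for $\alpha$ and $\beta$. The case $k=1$ gives $\alpha_0=\beta_0$. Expanding the $j$th power of \eqref{a1}, we write $(\Gamma_\talpha^{2j}e_0,e_0)$ as a polynomial in $m_1,\dots,m_{2j}$ whose coefficients do not depend on $\alpha$. So the compactly supported measures $\rho_{S^*\alpha}$ and $\rho_{S^*\beta}$ have equal moments, and therefore coincide. Since $S^*\alpha,S^*\beta\in\elplus$, induction gives $\alpha_n=\beta_n$ for all $n$.
\end{proof}

\section{Inverse spectral problem: surjectivity}\label{sec.e}

\begin{theorem}\label{thm.e1}
Let $A\geq0$ be a bounded operator on a Hilbert space $\calH$, and let $p\in\calH$ be a unit vector. Then there is $\alpha\in\elplus$ such that $\norm{\Gamma_\alpha}\leq\norm{A}$ and
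$$
(\Gamma_\alpha^ke_0,e_0)=(A^kp,p),\qquad k\in\bbZ_+.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: the sequence.}
Let $P=I-(\cdot,p)p$, and let $PA=VB$ be the polar decomposition. Thus $B\geq0$, and $V$ is a partial isometry with initial space $\overline{\Ran B}$ and final space $\overline{\Ran PA}\subset\{p\}^\perp$. Since $V^*p=0$, we have $V^*A=V^*PA=B$. Taking adjoints, we find
\begin{equation}
V^*A=B=AV,\qquad PA=VAV.
\label{e1}
\end{equation}
Put
$$
p_n=V^np,\qquad \alpha_n=(Ap_n,p).
$$
By \eqref{e1},
\begin{equation}
(Ap_m,p_n)=\alpha_{n+m},\qquad (Bp_m,p_n)=\alpha_{n+m+1}.
\label{e2}
\end{equation}
The case $m=n$ shows that $\alpha$ is real.

\emph{Step 2: double positivity.}
For finitely supported $x\in\ell^2$, put $Wx=\sum_n x_np_n$. Then
\begin{equation}
Wx=x_0p+VWS^*x,
\label{e3}
\end{equation}
and the two terms on the right are orthogonal. Hence $\norm{Wx}^2\leq\abs{x_0}^2+\norm{WS^*x}^2$, and iteration gives $\norm{Wx}\leq\norm{x}$. So $W$ extends to a contraction from $\ell^2$ to $\calH$, which still satisfies \eqref{e3}. Now \eqref{e2} reads
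$$
\Gamma_\alpha=W^*AW\geq0,\qquad \Gamma_\talpha=W^*BW\geq0.
$$
It follows that $\norm{\Gamma_\alpha}\leq\norm{A}$ and $\alpha\in\ell^2$. By Lemma~\ref{lma.b1}, $\alpha\in\elplus$.

\emph{Step 3: the identity $AW=W\Gamma_\alpha$.}
Consider the vectors
$$
r_n=(AW-W\Gamma_\alpha)e_n=Ap_n-W(S^*)^n\alpha.
$$
The relations $PA=VAV$ and \eqref{e3} give, respectively,
\begin{align*}
Ap_n&=\alpha_np+VAp_{n+1},\\
W(S^*)^n\alpha&=\alpha_np+VW(S^*)^{n+1}\alpha.
\end{align*}
Subtracting, we get $r_n=Vr_{n+1}$, and so $\norm{r_n}\leq\norm{r_{n+1}}$. On the other hand, $A^2\leq\norm{A}A$ and \eqref{e2} give $\norm{Ap_n}^2\leq\norm{A}\alpha_{2n}$. As $\alpha\in\ell^2$,
$$
\norm{r_n}\leq\sqrt{\norm{A}\alpha_{2n}}+\norm{(S^*)^n\alpha}\to0,\qquad n\to\infty.
$$
Therefore every $r_n$ is zero, that is, $AW=W\Gamma_\alpha$.

Since $We_0=p$, and $(Wx,p)=x_0$ by \eqref{e3}, we conclude that
\[
(A^kp,p)=(A^kWe_0,p)=(W\Gamma_\alpha^ke_0,p)=(\Gamma_\alpha^ke_0,e_0).\qedhere
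\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Section~\ref{sec.c}, $\xi_\alpha$ belongs to $\Xi_+$ and determines $\rho_\alpha$. Thus injectivity follows from Theorem~\ref{thm.d1}.

Let $\xi\in\Xi_+(C)$, and let $\rho$ be the corresponding measure from Lemma~\ref{lma.c1}. Apply Theorem~\ref{thm.e1} with
\begin{equation}
\calH=L^2(\rho),\qquad (Af)(\lambda)=\sqrt\lambda\,f(\lambda),\qquad p(\lambda)=1.
\label{e4}
\end{equation}
The even values of $k$ show that $\rho_\alpha$ and $\rho$ have the same moments. Hence $\rho_\alpha=\rho$ and $\xi_\alpha=\xi$.
\end{proof}

In \eqref{e4} we have $\norm{A}\leq\sqrt C$. So this proof, together with Lemma~\ref{lma.b1}, also shows that for $\alpha\in\elplus$,
\begin{equation}
\xi_\alpha\in\Xi_+(C)\quad\Longrightarrow\quad\alpha\in\elplus(2\sqrt C).
\label{e5}
\end{equation}

\begin{remark}
Estimate \eqref{a5} says that $(V^*)^n\to0$ on the single vector $Ap$, and this is all that the proof needs. Asymptotic stability itself can fail in the setting of Theorem~\ref{thm.e1}: for $A=I$ on $\bbC^2$ one has $V=P$.
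\end{remark}

\begin{remark}
The simplicity of the non-zero spectrum of $\Gamma_\alpha$ (see \cite[Theorem 2.4]{GP}) was not used, but it follows. Given $\alpha\in\elplus$, take $\rho=\rho_\alpha$ in \eqref{e4}. By Theorem~\ref{thm.d1}, the construction returns $\alpha$. The vectors $A^kp$ span a dense subspace of $L^2(\rho)$, and $W^*A$ maps them to $\Gamma_\alpha^{k+1}W^*p=\Gamma_\alpha^k\alpha$. Since $\Gamma_\alpha=W^*AW$, the vector $\alpha$ is cyclic for the restriction of $\Gamma_\alpha$ to $\overline{\Ran\Gamma_\alpha}$.
\end{remark}

\section{Continuity of the spectral map and its inverse}\label{sec.g}

\begin{proof}[Proof of Theorem~\ref{thm.main2}]
Fix $R>0$ and put $C=\pi^2R^2$. Conditions \eqref{a3} can be tested on finitely supported vectors. So $\elplus(R)$ is a closed subset of a countable product of compact intervals, and is therefore compact and metrizable. By \eqref{a2} and Section~\ref{sec.c}, it is mapped into $\Xi_+(C)$.

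Suppose that $\alpha^{(j)}\to\alpha$ in $\elplus(R)$. By dominated convergence, each column of $\Gamma_{\alpha^{(j)}}$ converges in $\ell^2$ to that of $\Gamma_\alpha$. In view of the uniform bound \eqref{a2}, $\Gamma_{\alpha^{(j)}}\to\Gamma_\alpha$ strongly. Hence $(\Gamma_{\alpha^{(j)}}^2-z)^{-1}\to(\Gamma_\alpha^2-z)^{-1}$ strongly for $z<0$, and \eqref{c1}, \eqref{c2} give
$$
\int_0^C\frac{\xi_{\alpha^{(j)}}(\lambda)}{\lambda-z}\,d\lambda\to\int_0^C\frac{\xi_\alpha(\lambda)}{\lambda-z}\,d\lambda,\qquad z<0.
$$
The functions $(\lambda-z)^{-1}$, $z<0$, span a dense subspace of $L^1(0,C)$, because a bounded function annihilating them has zero Cauchy transform. Since $0\leq\xi_{\alpha^{(j)}}\leq1$, it follows that $\xi_{\alpha^{(j)}}\to\xi_\alpha$ in the weak* topology.

Thus $\alpha\mapsto\xi_\alpha$ is a continuous injection of the compact space $\elplus(R)$ into the Hausdorff space $\Xi_+(C)$, and so it is a homeomorphism onto its image. By Theorem~\ref{thm.main} and \eqref{e5}, this image contains $\Xi_+(R^2/4)$. As $R$ is arbitrary, both the map and its inverse are continuous.
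\end{proof}

\section{Example}\label{sec.f}

Let $a>0$, $0<t<1$, and let $\xi$ be the characteristic function of $[a^2t^2,a^2]$. The right side of \eqref{c2} equals $(a^2t^2-z)/(a^2-z)$, so
$$
\rho=t^2\delta_0+(1-t^2)\delta_{a^2}.
$$
The space in \eqref{e4} is two-dimensional and $A$ has rank one. One finds $B^2=APA=t^2A^2$, whence $AV=B=tA$ and
$$
\alpha_n=t^n(Ap,p)=a(1-t^2)t^n.
$$
As expected, $\Gamma_\alpha$ and $\Gamma_\talpha$ have rank one, with non-zero eigenvalues $a$ and $at$. Here $A$ has a kernel and $V$ is not an isometry.

\appendix
\section{Background: Herglotz functions and the spectral shift function}

We use the Herglotz theorem and the Stieltjes inversion formula in the following standard form; see \cite[Chapter II]{D}.

\begin{proposition}\label{prp.H}
Let $F$ be analytic in $\bbC\setminus[0,C]$ and real on $\bbR\setminus[0,C]$. Suppose that $\Im F(z)\geq0$ for $\Im z>0$ and that $F(z)\to0$ as $\abs z\to\infty$. Then $F$ is the Cauchy transform
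$$
F(z)=\int\frac{d\mu(\lambda)}{\lambda-z}
$$
of a unique finite positive measure $\mu$ on $[0,C]$, whose total mass is $\lim_{\abs z\to\infty}(-zF(z))$. On compactly supported continuous functions, $\mu$ is the limit of $\pi^{-1}\Im F(\lambda+i\varepsilon)\,d\lambda$ as $\varepsilon\to0+$. In particular, if $\Im F\leq\pi$ in the upper half-plane, then $d\mu=\xi\,d\lambda$ with $\xi\in\Xi_+(C)$.
\end{proposition}

Let $H_1$, $H_0$ be bounded self-adjoint operators with $H_1-H_0$ of trace class. Krein's spectral shift function of the pair $H_1$, $H_0$ is the unique real $\xi\in L^1(\bbR)$ such that
\begin{equation}
\det\bigl((H_0-z)(H_1-z)^{-1}\bigr)=\exp\left(-\int\frac{\xi(\lambda)}{\lambda-z}\,d\lambda\right),\qquad\Im z\neq0;
\label{A1}
\end{equation}
see \cite[Chapter 8]{Ya}. In this paper $H_1=\Gamma_\alpha^2$ and $H_0=\Gamma_\talpha^2$, and no other property of the spectral shift function is used.

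\begin{thebibliography}{99}

\bibitem{AD}
N.~Aronszajn, W.~F.~Donoghue,
\emph{On exponential representations of analytic functions in the upper half-plane with positive imaginary part},
J. Analyse Math. \textbf{5} (1956/57), 321--388.

\bibitem{D}
W.~F.~Donoghue,
\emph{Monotone matrix functions and analytic continuation},
Springer, 1974.

\bibitem{GGinv}
P.~G\'erard, S.~Grellier,
\emph{Invariant tori for the cubic Szeg\H{o} equation},
Invent. Math. \textbf{187} (2012), 707--754.

\bibitem{GG}
P.~G\'erard, S.~Grellier,
\emph{Inverse spectral problems for compact Hankel operators},
J. Inst. Math. Jussieu \textbf{13} (2014), 273--301.

\bibitem{GP}
P.~G\'erard, A.~Pushnitski,
\emph{An inverse problem for self-adjoint positive Hankel operators},
Int. Math. Res. Not. IMRN (2015), 4505--4535; arXiv:1401.2042.

\bibitem{GPT}
P.~G\'erard, A.~Pushnitski, S.~Treil,
\emph{An inverse spectral problem for non-compact Hankel operators with simple spectrum},
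J. Anal. Math. (2024); arXiv:2211.00965.

\bibitem{LT}
Z.~Liang, S.~Treil,
\emph{A dynamical system approach to the inverse spectral problem for Hankel operators: a model case},
arXiv:2203.10650.

\bibitem{M}
R.~T.~W.~Martin,
\emph{On unitary equivalence to a self-adjoint or doubly-positive Hankel operator},
arXiv:2205.15925.

\bibitem{MPT}
A.~V.~Megretskii, V.~V.~Peller, S.~R.~Treil,
\emph{The inverse spectral problem for self-adjoint Hankel operators},
Acta Math. \textbf{174} (1995), 241--309.

\bibitem{N}
P.~Niemiec,
\emph{Positive Hankel operators, positive definite kernels and related topics},
arXiv:2001.06552.

\bibitem{PT}
A.~Pushnitski, S.~Treil,
\emph{Inverse spectral problems for positive Hankel operators},
arXiv:2503.22189.

\bibitem{Widom}
H.~Widom,
\emph{Hankel matrices},
Trans. Amer. Math. Soc. \textbf{121} (1966), 1--35.

\bibitem{Ya}
D.~R.~Yafaev,
\emph{Mathematical scattering theory. General theory},
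Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
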